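\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\N{\mathbb N}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\Ce{\mathfrak C}
\def\Ze{\mathfrak Z}
\def\De{\mathcal D}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fd{\mathfrak d}
\def\half{\tfrac12}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title{Irreducible Modules of the Racah Algebra\\ at Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Let $\F$ be an algebraically closed field and let $\Re$ be the universal Racah algebra over $\F$. Huang and Bockting-Conrad classified the finite-dimensional irreducible $\Re$-modules when $\F$ has characteristic zero. We classify all irreducible $\Re$-modules in every characteristic $p>0$. For odd $p$ they have dimension at most $p$, and the characteristic zero classification remains valid in each dimension less than $p$. Those of dimension $p$ correspond bijectively to the smooth points of an explicit hypersurface in $\F^7$, whose coordinate ring is the center of $\Re$. For $p=2$ the irreducible modules have dimension $1$, $2$ or $4$ and correspond bijectively to the points of $\F^7$. In all cases we give matrices for the modules.
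\end{abstract}

\section{Introduction}

The following conventions hold in the whole paper. The field $\F$ is algebraically closed and has characteristic $p$. When $p>0$ its prime field is $\F_p$. Algebras are associative and unital, $\N=\{0,1,2,\ldots\}$, and $[x,y]=xy-yx$.

Our subject is the Racah algebra $\Re$. This $\F$-algebra has generators $A$, $B$, $C$, $D$, subject to
\[
[A,B]=[B,C]=[C,A]=2D
\]
and to the requirement that the three elements
\[
[A,D]+AC-BA,\qquad [B,D]+BA-CB,\qquad [C,D]+CB-AC
\]
be central. The relations come from the coupling of three angular momenta \cite{LL}. For $p=0$, Huang and Bockting-Conrad \cite[Theorem~2.5]{HB} proved that every $(d+1)$-dimensional irreducible $\Re$-module belongs to a three-parameter family $R_d(a,b,c)$, and they determined the isomorphisms within this family. Over $\mathbb C$, infinite-dimensional irreducible modules have recently been studied in \cite{GHN} through the quantized Kleinian singularity of type $D_4$ \cite{Bod}.

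For $p>0$ the list of \cite{HB} is incomplete, as the next example shows.

\begin{Example}
Let $p=3$. A direct check shows that there is an $\Re$-module $V$ with basis $v_0,v_1,v_2$ on which
\[
A=\begin{pmatrix}-1&0&1\\1&0&0\\0&1&0\end{pmatrix},\qquad
B=\begin{pmatrix}-1&1&0\\0&0&0\\1&0&0\end{pmatrix},\qquad A+B+C=-1,
\]
and on which the three central elements above vanish. Up to scalars the only eigenvectors of $B$ are $v_2$ and $v_0-v_2$. The vector $v_2$ generates $V$, and $BA(v_0-v_2)=v_2$. Hence $V$ is irreducible.

Suppose that $V\cong R_2(a,b,c)$; this module is recalled in Proposition~\ref{prop:HB}. The characteristic polynomial $z^3+z^2-1$ of $A$ has no root in $\F_3$, so $a\notin\F_3$. Since $B$ is singular, $b\in\F_3$. The vanishing of $[A,D]+AC-BA$ now forces $c(c+1)=b(b+1)$. Then $A+B+C=-1$ forces $a(a+1)=b(b+1)$. Thus $a\in\F_3$, a contradiction.
\end{Example}

The purpose of this paper is to classify the irreducible $\Re$-modules for every $p>0$. For odd $p$ the new modules all have dimension $p$. They depend on six parameters, whereas $R_{p-1}(a,b,c)$ depends on three.

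The closest earlier results that we know concern the $q$-analog of the problem. For the universal Askey--Wilson algebra at a root of unity, Huang found the center \cite{Hcenter} and a sharp bound on the dimensions of irreducible modules \cite{Hroots}. For the related skein algebra of the four-punctured sphere, Yu \cite{Yu} constructed a module of the maximal dimension over each point of the center and decided when it is irreducible. We follow the same plan, with a different construction of the modules. A classical model for such results is the case of $\mathfrak{sl}_2$ \cite{RS}. The principle that irreducible modules of maximal dimension should match the smooth points of the center has been established for several classes of algebras \cite{BG,BC,Tik}. These include the modular finite $W$-algebras \cite{SZ}, whose subregular members are closely related to quantized Kleinian singularities. We do not use these results; for $\Re$ we verify the principle directly, for every odd $p$.

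The paper is arranged as follows. Section~\ref{s:results} states the classification, in Theorems~\ref{thm:odd} and~\ref{thm:two}. Section~\ref{s:modules} constructs a family of $p$-dimensional modules. Section~\ref{s:center} determines the center of $\Re$. Section~\ref{s:irr} gives conditions for irreducibility, and Section~\ref{s:sing} finds the singular points of the center. Sections~\ref{s:proof} and~\ref{s:two} prove the two classification theorems. We close with their consequence for arbitrary ground fields.

\section{Statement of results}\label{s:results}

\begin{Definition}
In the Racah algebra $\Re$ put
\begin{gather*}
\alpha=[A,D]+AC-BA,\qquad \beta=[B,D]+BA-CB,\\
\gamma=[C,D]+CB-AC,\qquad \delta=A+B+C.
\end{gather*}
Let $\varrho$ be the automorphism of $\Re$ that sends $A,B,C,D$ to $B,C,A,D$. For an $\Re$-module $V$, let $V^\varrho$ be the same space with $r\in\Re$ acting as $\varrho(r)$. We call $V$, $V^\varrho$, $V^{\varrho^2}$ the \emph{twists} of $V$.
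\end{Definition}

Suppose that $p\ne2$. Put $\hat A=A+\frac14$, $\hat B=B+\frac14$, $\hat C=C+\frac14$ and
\begin{equation}\label{omega}
\kappa=\delta+1,\qquad
\omega=D^2+\tfrac12(ABC+CBA)+\big(B-\tfrac\delta2\big)^2+C\alpha-A\gamma .
\end{equation}
Thus $\omega-\delta^2/4$ is the Casimir element $\Omega_B$ of \cite{Cas}. We use the following facts from \cite[Sections~3, 4, 6]{Cas}. The elements $\delta$ and $\omega$ are central, $\alpha+\beta+\gamma=0$, and $\varrho(\omega)=\omega-\alpha\kappa$. There is an antiautomorphism $*$ of $\Re$ that fixes $A,B,C,\alpha,\beta,\gamma,\omega$ and sends $D$ to $-D$.

We also use the following results of \cite{HB}, which do not require characteristic zero. For $d\in\N$ let $\mathbf P_d$ be the set of $(a,b,c)\in\F^3$ such that
\[
a+b+c+1,\ -a+b+c,\ a-b+c,\ a+b-c\ \notin\ \big\{\tfrac d2-i\mid 1\le i\le d\big\}.
\]
The substitutions $a\mapsto-a-1$, $b\mapsto-b-1$, $c\mapsto-c-1$ generate an action of $\{\pm1\}^3$ on $\mathbf P_d$.

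\begin{Proposition}[{\cite[Propositions 2.4, 3.1, 4.3 and Theorems 4.5, 5.3]{HB}}]\label{prop:HB}
Let $p\neq2$ and $a,b,c,\nu\in\F$. Put
\begin{gather*}
\theta_i=(a+\tfrac\nu2-i)(a+\tfrac\nu2-i+1),\qquad
\theta_i^*=(b+\tfrac\nu2-i)(b+\tfrac\nu2-i+1),\\
\varphi_i=i(i-\nu-1)(a+b+c+\tfrac\nu2-i+2)(a+b-c+\tfrac\nu2-i+1).
\end{gather*}
\begin{enumerate}
\item[(i)] There is an $\Re$-module $M_\nu(a,b,c)$ with basis $\{m_i\}_{i\in\N}$ such that $Am_i=\theta_im_i+m_{i+1}$ and $Bm_i=\theta_i^*m_i+\varphi_im_{i-1}$, and on which $\alpha,\beta,\delta$ act as the scalars
\begin{gather*}
(c-b)(c+b+1)(a-\tfrac\nu2)(a+\tfrac\nu2+1),\qquad
(a-c)(a+c+1)(b-\tfrac\nu2)(b+\tfrac\nu2+1),\\
\tfrac\nu2(\tfrac\nu2+1)+a(a+1)+b(b+1)+c(c+1).
\end{gather*}
If $\nu=d\in\N$, the $m_i$ with $i>d$ span a submodule. The quotient is denoted by $R_d(a,b,c)$.
\item[(ii)] If $p=0$ or $p>d$, then $R_d(a,b,c)$ is irreducible exactly when $(a,b,c)\in\mathbf P_d$. In that case its isomorphism class depends only on the $\{\pm1\}^3$-orbit $[a,b,c]$.
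\item[(iii)] $R_d(a,b,c)\cong R_d(-a-1,b,c)$ for all $a,b,c$.
\end{enumerate}
\end{Proposition}

For $\lambda=(\lambda_1,\lambda_2,\lambda_3,\lambda_4)$ define $\pi(\lambda)=(\alpha(\lambda),\gamma(\lambda),\kappa(\lambda),\omega(\lambda))$ by
\begin{align*}
\alpha(\lambda)&=(\lambda_3^2-\lambda_2^2)(\lambda_1^2-\lambda_4^2),&
\kappa(\lambda)&=\lambda_1^2+\lambda_2^2+\lambda_3^2+\lambda_4^2,\\
\gamma(\lambda)&=(\lambda_2^2-\lambda_1^2)(\lambda_3^2-\lambda_4^2),&
\omega(\lambda)&=(\lambda_2^2+\lambda_4^2-\lambda_1^2-\lambda_3^2)(\lambda_2^2\lambda_4^2-\lambda_1^2\lambda_3^2).
\end{align*}
The parameters of Proposition~\ref{prop:HB} will correspond to
\begin{equation}\label{dictionary}
\lambda=\big(a+\half,\ b+\half,\ c+\half,\ \tfrac{\nu+1}2\big).
\end{equation}
We often pass to the linear coordinates
\[
\mu=(\mu_1,\mu_2,\mu_3,\mu_4)=(\lambda_1+\lambda_4,\ \lambda_1-\lambda_4,\ -\lambda_2-\lambda_3,\ -\lambda_2+\lambda_3),
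\]
and we write
\[
\Phi(z)=\prod_{j=1}^4(z-\mu_j)=z^4-\sigma_1z^3+\sigma_2z^2-\sigma_3z+\sigma_4,\qquad s=\frac{\sigma_1}2=\lambda_1-\lambda_2 .
\]
Let $\tau_k$ be the $k$th elementary symmetric function of $\mu_1^2,\ldots,\mu_4^2$. Expanding the product $\Phi(z)=((z-\lambda_1)^2-\lambda_4^2)((z+\lambda_2)^2-\lambda_3^2)$ gives
\begin{equation}\label{pi-mu}
\begin{aligned}
\alpha(\lambda)&=-\sigma_4,&\gamma(\lambda)&=s^4-s^2\sigma_2+s\sigma_3=\tfrac1{16}\tau_1^2-\tfrac14\tau_2+\half\sigma_4,\\
\kappa(\lambda)&=2s^2-\sigma_2=\half\tau_1,\quad&\omega(\lambda)&=\tfrac14\sigma_3^2-s^2\sigma_4=\tfrac14(\tau_3-\tau_1\sigma_4).
\end{aligned}
\end{equation}

\emph{From now on $p$ is an odd prime, except in Theorem~\ref{thm:two} and Section~\ref{s:two}.} Write $\bar x=x^p-x$ and $\bar\lambda=(\bar\lambda_1,\ldots,\bar\lambda_4)$. The map $x\mapsto\bar x$ is $\F_p$-linear and $\bar x=\prod_{i\in\F_p}(x+i)$. Let $K$ be the polynomial ring $\F[\lambda_1,\ldots,\lambda_4]$. For $g\in K$ define $g^\flat\in K$ by $g^\flat(\lambda)=g(\bar\lambda)$. Likewise put $\Phi^\flat(z)=\prod_j(z-\bar\mu_j)$, so that
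\begin{equation}\label{norm}
\Phi^\flat(\bar x)=\prod_{i\in\F_p}\Phi(x+i).
\end{equation}

The next lemma reflects the known $D_4$ symmetry of the Racah parameters; see \cite[Section~4.1]{avatars}.

\begin{Lemma}\label{lem:inv}
The four components of $\pi$ are algebraically independent, and the subalgebra of $K$ that they generate is stable under $\flat$. The map $\pi\colon\F^4\to\F^4$ is surjective.
\end{Lemma}
\begin{proof}
By \eqref{pi-mu} the subalgebra is $\F[\tau_1,\tau_2,\tau_3,\sigma_4]$. This is the ring of invariants of the group generated by the permutations and the even sign changes of the $\mu_j$. The group commutes with $\lambda\mapsto\bar\lambda$, and $K$ is integral over the ring of invariants. All assertions follow.
\end{proof}

By Lemma~\ref{lem:inv} we may regard $\alpha^\flat,\gamma^\flat,\kappa^\flat,\omega^\flat$ as polynomials in $\alpha,\gamma,\kappa,\omega$. Give $\F^7$ the coordinates $(\alpha,\gamma,\kappa,\omega,X,Y,T)$ and put
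\begin{equation}\label{Psi}
Z=\kappa^\flat-X-Y,\qquad
\Psi=T^2+XYZ+\alpha^\flat Z-\gamma^\flat X-\omega^\flat .
\end{equation}
Let $\Gamma\subset\F^7$ be the hypersurface $\Psi=0$, and let
\[
\Sigma=\big\{(\pi(\lambda),\bar\lambda_1^2,\bar\lambda_2^2,0)\ \big|\ \lambda_1,\lambda_2,\lambda_3\in\F,\ \lambda_4\in\F_p\setminus\{0\}\big\}.
\]

\begin{Proposition}\label{prop:W}
Let $\lambda\in\F^4$ and $x\in\F$. Let $u_i,w_i\in\F$ $(i\in\F_p)$ satisfy $u_iw_i=\Phi(x-i+\half)$. Then there is an $\Re$-module with basis $\{v_i\}_{i\in\F_p}$ such that
\[
\hat Av_i=(x-i)^2v_i+u_{i+1}v_{i+1},\qquad
\hat Bv_i=(x-i-s)^2v_i+w_iv_{i-1},
\]
and on which $(\alpha,\gamma,\kappa,\omega)$ acts as $\pi(\lambda)$.
\end{Proposition}

This is proved in Section~\ref{s:modules}. We call these modules \emph{circular}. By \eqref{norm} the products $e=\prod u_i$ and $f=\prod w_i$ satisfy $ef=\Phi^\flat(\bar x)$. Conversely, given $\lambda,x,e,f$ with $ef=\Phi^\flat(\bar x)$, we single out a circular module $W(\lambda,x,e,f)$ with these products by the following rules.
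\begin{itemize}\itemsep=0pt
\item If $e\ne0$, take $u_0=e$ and $u_i=1$ for $i\neq0$.
\item If $e=0$ and $f\ne0$, take $w_0=f$ and $w_i=1$ for $i\ne0$.
\item If $e=f=0$, take $u_i=w_i=0$ when $\Phi(x-i+\half)=0$, and $u_i=1$ otherwise.
\end{itemize}

\begin{Theorem}\label{thm:odd}
Let $\F$ be algebraically closed of odd characteristic $p$. Let $\mathbf M_n$ be the set of isomorphism classes of $n$-dimensional irreducible $\Re$-modules.
\begin{enumerate}
\item[(i)] Every irreducible $\Re$-module has dimension at most $p$.
\item[(ii)] For $0\le d\le p-2$, the map $[a,b,c]\mapsto R_d(a,b,c)$ is a bijection $\mathbf P_d/\{\pm1\}^3\to\mathbf M_{d+1}$.
\item[(iii)] The map
\[
V\mapsto\big(\alpha_V,\ \gamma_V,\ \kappa_V,\ \omega_V,\ {\det}_V\hat A,\ {\det}_V\hat B,\ {\det}_VD\big)
\]
is a bijection $\mathbf M_p\to\Gamma\setminus\Sigma$. Here $\alpha_V,\gamma_V,\kappa_V,\omega_V$ are the scalars by which $\alpha,\gamma,\kappa,\omega$ act on $V$. Each class in $\mathbf M_p$ contains a twist of some $W(\lambda,x,e,f)$.
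\item[(iv)] The set $\Sigma$ is the singular locus of $\Gamma$.
\end{enumerate}
\end{Theorem}

The inverse of the map in (iii) is written out in Corollary~\ref{cor:inverse}.

When $p=2$ the generators $A,B,C$ commute and the answer takes a different form. For $y\in\F^3$ let $|y|$ be the sum of the coordinates of $y$. Given $y_0,y_1\in\F^3$, put $y_2=|y_0|y_1+|y_1|y_0$, $y_3=|y_0|y_2$ and
\begin{equation}\label{g}
g(z)=\begin{cases}
z&\text{if }y_1=0,\\
z^2+\rho z&\text{if $y_1\ne0$ and $y_2=\rho y_1$ with $\rho\in\F$},\\
z^4+(|y_0|^2+|y_1|)z^2&\text{if $y_1,y_2$ are linearly independent}.
\end{cases}
\end{equation}

\begin{Theorem}\label{thm:two}
Let $\F$ be algebraically closed of characteristic $2$. For $y_0,y_1\in\F^3$ and $t\in\F$, the space $N(y_0,y_1,t)=\F[z]/(g(z)-t)$ is an $\Re$-module on which $D$ is multiplication by $z$ and
\begin{equation}\label{two-action}
(Az^k,Bz^k,Cz^k)=\sum_{j=0}^k\binom kj z^{k-j}y_j,\qquad 0\le k<\deg g.
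\end{equation}
The map $(y_0,y_1,t)\mapsto N(y_0,y_1,t)$ is a bijection from $\F^7$ to the set of isomorphism classes of irreducible $\Re$-modules.
\end{Theorem}

\section{A family of $p$-dimensional $\Re$-modules}\label{s:modules}

In this section we prove Proposition~\ref{prop:W} by mapping $\Re$ to a generalized Weyl algebra of the kind studied in \cite{Bav,Hod}. Let $K_0$ be the polynomial ring $\Z[\half][\lambda_1,\ldots,\lambda_4]$.

\begin{Lemma}\label{lem:gwa}
Suppose that elements $H,E,F$ of a $K_0$-algebra satisfy
\begin{equation}\label{gwa}
EH=(H+1)E,\quad FH=(H-1)F,\quad EF=\Phi(H+\half),\quad FE=\Phi(H-\half).
\end{equation}
Define $A,B,C,D$ by
\begin{equation}\label{AB}
\hat A=H^2+E,\quad \hat B=(H-s)^2+F,\quad C=\kappa(\lambda)-1-A-B,\quad D=\half[A,B].
\end{equation}
Then the relations of $\Re$ hold, and $(\alpha,\gamma,\kappa,\omega)=\pi(\lambda)$. Moreover
\begin{gather}
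2D=(2H-1)F+(2H-2s+1)E+\Phi(H+\half)-\Phi(H-\half),\label{D}\\
2H\big((s-\half)^2-\hat C\big)=2D+\hat B+(2s-1)\hat A+\sigma_3+\tfrac s2-s^2.\label{H}
\end{gather}
\end{Lemma}
\begin{proof}
It is enough to treat the $K_0$-algebra $G$ presented by \eqref{gwa}. Every element of $G$ is a sum of terms $E^kg(H)$ and $F^kg(H)$ with $g\in K_0[z]$. The algebra $G$ acts on the free $K_0$-module with basis $\{m_i\}_{i\in\N}$ by
\[
Hm_i=(\mu_1-i-\half)m_i,\qquad Em_i=m_{i+1},\qquad Fm_i=\Phi(\mu_1-i)m_{i-1}.
\]
This action is faithful, because the eigenvalues of $H$ are distinct and $\Phi(\mu_1-i)\neq0$ for $i\ge1$. Extend scalars to an algebraic closure of $\mathbb Q(\lambda)$. Under \eqref{dictionary} we have $\Phi(\mu_1-i)=\varphi_i$, and the operators \eqref{AB} are those of $M_\nu(a,b,c)$. So Proposition~\ref{prop:HB}(i) gives the relations of $\Re$ and the values of $\alpha,\gamma,\kappa$.

The vector $m_0$ generates $M_\nu(a,b,c)$ and spans an eigenspace of $B$. Hence the central element $\omega$ acts as a scalar, namely the coefficient of $m_0$ in $\omega m_0$. Put $\eta=\kappa(\lambda)-1$ and $c_0=\eta-\theta_0-\theta_0^*$. By \eqref{omega} this coefficient is
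\begin{multline*}
\tfrac14\varphi_1\big(\varphi_1+(\theta_0-\theta_1)(\theta_0^*-\theta_1^*)\big)
+\theta_0\theta_0^*c_0+\half\varphi_1(c_0-\theta_0-\theta_1^*)\\
+(\theta_0^*-\tfrac\eta2)^2+c_0\alpha(\lambda)-\theta_0\gamma(\lambda),
\end{multline*}
which expands to $\omega(\lambda)$.

Equation \eqref{D} is the expansion of $[H^2,F]+[E,(H-s)^2]+[E,F]$. To obtain \eqref{H}, substitute into \eqref{D} the expressions $E=\hat A-H^2$, $F=\hat B-(H-s)^2$ and
\[
\Phi(H+\half)-\Phi(H-\half)=4H^3-6sH^2+(2\sigma_2+1)H-\sigma_3-\tfrac s2 .
\]
The terms in $H^3$ and $H^2$ cancel. Now use $\hat A+\hat B+\hat C=2s^2-\sigma_2-\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
Apply Lemma~\ref{lem:gwa} to the operators
\[
Hv_i=(x-i)v_i,\qquad Ev_i=u_{i+1}v_{i+1},\qquad Fv_i=w_iv_{i-1}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:dense}
In the variety of all $(\lambda,x,u,w)$ as in Proposition~\ref{prop:W}, the points with $e\ne0$ are dense.
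\end{Lemma}
\begin{proof}
The variety is cut out of $\F^{2p+5}$ by $p$ equations, so each component has dimension at least $p+5$. Each fiber of the projection to $(\lambda,x)$ is a product of $p$ curves. The points with $e=0$ project into the hypersurface $\Phi^\flat(\bar x)=0$ of $\F^5$, so they form a set of dimension at most $p+4$.
\end{proof}

\section{The center of $\Re$}\label{s:center}

In this section we identify the center $\Ze$ of $\Re$ with the coordinate ring of $\Gamma$. We then show that a circular module accounts for all irreducible modules with its central character.

Let $\De$ be the skew Laurent polynomial ring $K[H][E^{\pm1}]$ with $EH=(H+1)E$. It is a domain. With $F=E^{-1}\Phi(H+\half)$ the relations \eqref{gwa} hold, so \eqref{AB} defines a homomorphism $\iota\colon\Re\to\De$. In $\De$ write
\[
\xi=H^p-H,\qquad e=E^p,\qquad f=F^p=\Phi^\flat(\xi)e^{-1}.
\]
Taking commutators with $H$ and $E$ shows that the center of $\De$ is $K[\xi,e^{\pm1}]$. Over it, $\De$ has the basis $H^iE^j$ $(0\le i,j<p)$.

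The \emph{generic module} is $W(\lambda,x,e,f)$ over the field $\mathbb L=\F(\lambda,x,e)$ of rational functions in six variables. It is a $\De$-module on which $\xi$ acts as $\bar x$. It is faithful for $\De$, since the above $H^iE^j$ act by $\mathbb L$-linearly independent matrices.

Filter $\De$ by $\deg K=0$, $\deg H=1$, $\deg E^{\pm1}=\pm2$. The associated graded ring is the commutative ring $K[H,E^{\pm1}]$. By \eqref{AB} and \eqref{D} the leading terms of $\iota(A),\iota(B),\iota(D)$ are
\[
\fa=E+H^2,\qquad \fb=H^2E^{-1}\fa,\qquad \fd=HE^{-1}\fa^2 .
\]
In the fraction field of the graded ring,
\begin{equation}\label{symbols}
\fd^2=\fa\fb(\fa+\fb),\qquad E=\frac{\fa^2}{\fa+\fb},\qquad H^2=\frac{\fa\fb}{\fa+\fb}.
\end{equation}
Let $\Ce$ be the subalgebra of $\Re$ generated by $\alpha,\gamma,\kappa,\omega$. By Lemma~\ref{lem:inv} it is a polynomial ring, and $\iota$ embeds it in $K$.

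\begin{Lemma}\label{lem:basis}
The elements $A^iB^jD^k$ with $i,j\in\N$ and $k\in\{0,1\}$ form a $\Ce$-basis of $\Re$. The leading terms of their images are $K$-linearly independent, and $\iota$ is injective.
\end{Lemma}
\begin{proof}
Give $\Ce$ weight $0$ and $A,B,D$ weights $2,2,3$, and eliminate $C=\delta-A-B$. The defining relations show that $A,B,D$ commute modulo words of lower weight. By \eqref{omega}, $D^2$ equals $A^2B+AB^2$ modulo words of lower weight. By induction on the weight, the listed elements span $\Re$ over $\Ce$. By \eqref{symbols} the elements $\fa,\fb$ are algebraically independent over $K$. They are even in $H$, whereas $\fd$ is odd. Hence the monomials $\fa^i\fb^j\fd^k$ with $k\le1$ are $K$-linearly independent. The lemma follows.
\end{proof}

Let $\Theta(z)=z\big(z^{(p-1)/2}-1\big)^2$. Then $\Theta(y^2)=\bar y^2$, and substituting $z=y^2$ shows that
\begin{equation}\label{Theta}
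\prod_{i\in\F_p}\big(z-(x-i)^2\big)=\Theta(z)-\bar x^2.
\end{equation}
Define elements of $\Re$ by $X=\Theta(\hat A)$ and $Y=\Theta(\hat B)$. A third central element comes from the standard Poisson bracket attached to a lift to characteristic zero, as used for instance in \cite{BK}.

\begin{Lemma}\label{lem:XYT}
There is $T\in\Re$ with $T^*=-T$ such that the images of $X,Y,T$ under $\iota$ are
\begin{equation}\label{XYT}
\xi^2+e,\qquad (\xi-\bar s)^2+f,\qquad \xi f+(\xi-\bar s)e+\half(\Phi^\flat)'(\xi).
\end{equation}
In particular $X,Y,T$ are central in $\Re$.
\end{Lemma}
\begin{proof}
By \eqref{Theta}, the characteristic polynomials of $\hat A$ and $\hat B$ on the generic module are
\begin{equation}\label{charpoly}
\Theta(z)-\xi^2-e,\qquad \Theta(z)-(\xi-\bar s)^2-f.
\end{equation}
The Cayley--Hamilton theorem gives $\iota(X)$ and $\iota(Y)$. Since $\iota$ is injective, $X$ and $Y$ are central.

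Let $\Re_0$ be the $\Z[\half]$-algebra with the same presentation as $\Re$, so that $\Re=(\Re_0/p\Re_0)\otimes_{\F_p}\F$. Let $\De_0=K_0[H][E^{\pm1}]$. The antiautomorphism $*$ is defined on $\Re_0$, and $\iota$ lifts to a map $\Re_0\to\De_0$ by Lemma~\ref{lem:gwa}. As $[Y,X]=0$ in $\Re$, there is $T_0\in\Re_0$ with
\[
[\Theta(\hat B),\Theta(\hat A)]=2pT_0 .
\]
The left-hand side changes sign under $*$. Replacing $T_0$ by $\half(T_0-T_0^*)$, we may assume that $T_0^*=-T_0$. Let $T$ be the image of $T_0$ in $\Re$.

The ring $\De_0$ has no $p$-torsion. For central elements $g,h$ of $\De_0/p\De_0$ with lifts $\tilde g,\tilde h$, put $\{g,h\}=p^{-1}[\tilde g,\tilde h]\bmod p$. This does not depend on the lifts, and it is a $K_0$-linear derivation in each argument. We have
\[
[E^p,H^p-H]=\big((H+p)^p-H^p-p\big)E^p\equiv-pE^p\pmod{p^2}.
\]
Hence $\{\xi,e\}=e$, and therefore $\{f,\xi\}=f$ and $\{f,e\}=(\Phi^\flat)'(\xi)$. It follows that
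\[
2\iota(T)=\{(\xi-\bar s)^2+f,\ \xi^2+e\}=2(\xi-\bar s)e+2\xi f+(\Phi^\flat)'(\xi).\qedhere
\]
\end{proof}

The following identities will be used several times. For commuting variables $\lambda,X,Y,T,z$ put
\begin{equation}\label{Q}
Q(z)=\Phi^\flat(z)-(X-z^2)\big(Y-(z-\bar s)^2\big).
\end{equation}
The terms in $z^4$ and $z^3$ cancel, and by \eqref{pi-mu} we get $Q(z)=q_2z^2-2q_1z+q_0$ with
\[
q_2=\bar s^2-Z,\qquad q_1=\bar sX+\half\sigma_3^\flat,\qquad q_0=\sigma_4^\flat+\bar s^2X-XY.
\]
Again by \eqref{pi-mu}, $q_1^2-q_2q_0=-XYZ-\alpha^\flat Z+\gamma^\flat X+\omega^\flat$. Hence
\begin{equation}\label{disc}
\Psi(\pi(\lambda),X,Y,T)=T^2-\tfrac14Q'(z)^2+q_2Q(z).
\end{equation}
If $X=\xi^2+e$ and $Y=(\xi-\bar s)^2+f$ for some $\xi,e,f$, then \eqref{Q} gives
\begin{equation}\label{Qxi}
Q(\xi)=\Phi^\flat(\xi)-ef,\qquad \half Q'(\xi)=\xi f+(\xi-\bar s)e+\half(\Phi^\flat)'(\xi).
\end{equation}

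\begin{Theorem}\label{thm:center}
The center $\Ze$ is the commutative $\F$-algebra with generators $\alpha,\gamma,\kappa,\omega,X,Y,T$ and the single relation $\Psi=0$. It is an integrally closed domain, and $\Re$ is a finitely generated $\Ze$-module of rank $p^2$.
\end{Theorem}
\begin{proof}
The relation $\Psi=0$ follows from Lemma~\ref{lem:XYT}, \eqref{disc} and \eqref{Qxi}. The leading terms of $\iota(X),\iota(Y),\iota(T)$ are $\fa^p,\fb^p,\fd^p$. So the elements $X^iY^jT^k$ with $k\le1$ are $\Ce$-linearly independent. We show that they span $\Ze$.

Let $0\ne r\in\Ze$. By \eqref{H}, and because $\De$ is a domain, $\iota(r)$ commutes with $H$. Then it commutes with $E=\iota(\hat A)-H^2$, so it is central in $\De$. Thus its leading term lies in $K[H^p,E^{\pm p}]$. By Lemma~\ref{lem:basis} this leading term is $g\fd^k$, where $k\in\{0,1\}$ and $g\in\Ce[\fa,\fb]$ is homogeneous. Let $\mathbb K$ be the fraction field of $K$. The element
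\[
h=\frac{g\fd^k}{\fd^{pk}}=\frac{g}{(\fa\fb(\fa+\fb))^{k(p-1)/2}}
\]
lies in $\mathbb K(H^p,E^p)$ and is even in $H$. By \eqref{symbols} it lies in $\mathbb K(H^{2p},E^p)=\mathbb K(\fa^p,\fb^p)$. Its orders of vanishing along $\fa$, $\fb$ and $\fa+\fb$ are therefore multiples of $p$. They exceed $-p$, so $h$ is a polynomial. Exact division by $\fa$, $\fb$ or $\fa+\fb$ keeps the coefficients in $\Ce$. Hence $h=h_1(\fa^p,\fb^p)$ for a polynomial $h_1$ over $\Ce$. Subtracting $h_1(X,Y)T^k$ from $r$ lowers the degree of $\iota(r)$. Nonzero elements of $\iota(\Re)$ have nonnegative degree, so induction gives
\[
\Ze=\Ce[X,Y]\oplus\Ce[X,Y]T .
\]
This proves the first assertion.

The relation expresses $T^2$ as a cubic in $X,Y$ over $\Ce$ with top form $XY(X+Y)$. Such a cubic is squarefree in the factorial ring $\Ce[X,Y]$. As $p\ne2$, it follows that $\Ze$ is an integrally closed domain. Finally $\Theta$ is monic of degree $p$. So by Lemma~\ref{lem:basis} the $2p^2$ elements $A^iB^jD^k$ with $i,j<p$ and $k\le1$ form a basis of $\Re$ over $\Ce[X,Y]$. This gives the last assertion.
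\end{proof}

We say that an $\Re$-module \emph{lies over} $P\in\Gamma$ if each element of $\Ze$ acts on it by its value at $P$. Since $\Re$ is a finitely generated module over the finitely generated algebra $\Ze$, every irreducible $\Re$-module is finite-dimensional and lies over some point of $\Gamma$.

By Lemma~\ref{lem:basis} and Theorem~\ref{thm:center}, $\Re\otimes_\Ze\operatorname{Frac}\Ze$ is a central division algebra of dimension $p^2$ over $\operatorname{Frac}\Ze$. For $r\in\Re$ let $\chi_r(z)$ be its reduced characteristic polynomial. We recall the standard properties \cite[Sections~9, 10]{Rei}. The polynomial $\chi_r$ is monic of degree $p$, and $\chi_r(r)=0$. Its formation commutes with automorphisms and antiautomorphisms. Its coefficients lie in $\Ze$, because $\Ze$ is integrally closed.

\begin{Lemma}\label{lem:chi}
Let $W$ be a circular module and put $\xi=\bar x$. Then $W$ lies over the point $P=(\pi(\lambda),X,Y,T)$ whose last three coordinates are \eqref{XYT}. For $r\in\Re$, the characteristic polynomial of $r$ on $W$ is the value of $\chi_r$ at $P$.
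\end{Lemma}
\begin{proof}
The generic module embeds $\Ze$ in $\mathbb L$ and gives a homomorphism $\Re\otimes_\Ze\mathbb L\to\operatorname{Mat}_p(\mathbb L)$. This is an isomorphism, since the source is simple of dimension $p^2$. So $\chi_r$ is the characteristic polynomial of $r$ on the generic module. After rescaling its basis, a circular module with $e\ne0$ is a specialization of the generic module. Hence both assertions hold when $e\ne0$. They are polynomial identities in $(\lambda,x,u,w)$, so they hold in general by Lemma~\ref{lem:dense}.
\end{proof}

\begin{Proposition}\label{prop:key}
If a circular module $W$ lies over $P$, then every irreducible module over $P$ is isomorphic to a composition factor of $W$.
\end{Proposition}
\begin{proof}
Suppose that $V$ is irreducible, lies over $P$, and is not a composition factor of $W$. By the density theorem some $r\in\Re$ acts as $1$ on $V$ and as $0$ on every composition factor of $W$. By Lemma~\ref{lem:chi} the value of $\chi_r$ at $P$ is $z^p$. Since $\chi_r(r)=0$, the element $r^p$ annihilates $V$. This is a contradiction.
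\end{proof}

\begin{Lemma}\label{lem:norms}
The reduced norms of $\hat A,\hat B,\hat C,D$ are $X,Y,Z,T$, and $Z=\Theta(\hat C)$.
\end{Lemma}
\begin{proof}
By \eqref{charpoly} we have $\chi_{\hat A}=\Theta(z)-X$ and $\chi_{\hat B}=\Theta(z)-Y$. Applying $\varrho$ gives $\chi_{\hat C}=\Theta(z)-\Theta(\hat C)$. So the first three norms are $X,Y,\Theta(\hat C)$. Put
\[
g_1=(H-\half-\mu_1)(H-\half-\mu_2),\qquad g_2=(H+\half-\mu_3)(H+\half-\mu_4).
\]
Then $g_1E^{-1}g_2=F$, and \eqref{AB} gives
\[
(\lambda_1+\lambda_2+\half)^2-\iota(\hat C)=E+F+g_1+g_2=(E+g_1)E^{-1}(E+g_2).
\]
Take determinants on the generic module. We obtain
\begin{align*}
(\bar\lambda_1+\bar\lambda_2)^2-\iota(\Theta(\hat C))
&=e^{-1}\big(e+(\xi-\bar\mu_1)(\xi-\bar\mu_2)\big)\big(e+(\xi-\bar\mu_3)(\xi-\bar\mu_4)\big)\\
&=e+f+(\xi-\bar\lambda_1)^2-\bar\lambda_4^2+(\xi+\bar\lambda_2)^2-\bar\lambda_3^2\\
&=\iota(X+Y)+(\bar\lambda_1+\bar\lambda_2)^2-\kappa^\flat .
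\end{align*}
Hence $\Theta(\hat C)=Z$.

The antiautomorphism $*$ fixes $\Ce[X,Y]$ and negates $T$ and $D$. As $p$ is odd, it negates the reduced norm of $D$. So this norm is $gT$ with $g\in\Ce[X,Y]$. Consider the matrix of $D$ on the generic module, given by \eqref{D}. Exactly two of its entries involve $e$: one is a multiple of $e$ and the other a multiple of $e^{-1}$. So only the powers $e^{-1},1,e$ occur in its determinant. The coefficient of $e$ comes from the full cycle and equals $\prod_i(x-i-s+\half)=\xi-\bar s$. In particular $g\neq0$.

By \eqref{XYT}, the highest and lowest exponents of $e$ in $\iota(g)$ are $\deg_Xg$ and $-\deg_Yg$. In $\iota(T)$ they are $1$ and $-1$. Therefore $g\in\Ce$, and comparing coefficients of $e$ gives $g=1$.
\end{proof}

By Lemma~\ref{lem:norms}, $\varrho$ sends $X,Y,Z,T$ to $Y,Z,X,T$. It sends $\alpha,\gamma,\kappa,\omega$ to $-\alpha-\gamma,\alpha,\kappa,\omega-\alpha\kappa$, and the values of these at $\lambda$ are the components of $\pi(\lambda_2,\lambda_3,\lambda_1,\lambda_4)$. So if $V$ lies over $P=(\pi(\lambda),X,Y,T)$, then $V^\varrho$ lies over
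\begin{equation}\label{twist}
P^\varrho=\big(\pi(\lambda_2,\lambda_3,\lambda_1,\lambda_4),Y,Z,T\big).
\end{equation}
The map $P\mapsto P^\varrho$ is an automorphism of $\Gamma$ of order three.

\section{Conditions for the irreducibility of $W(\lambda,x,e,f)$}\label{s:irr}

In this section we study the composition factors of $W(\lambda,x,e,f)$, and we find such modules over prescribed points of $\Gamma$.

We begin with an observation. Suppose that $\mu_j-\mu_k=n$ in $\F$, where $j\ne k$ and $n$ is a positive integer. On a space with basis $v_0,\ldots,v_{n-1}$ define
\[
Hv_i=(\mu_j-i-\half)v_i,\qquad Ev_i=v_{i+1},\qquad Fv_i=\Phi(\mu_j-i)v_{i-1},
\]
where $v_{-1}=v_n=0$. We call the $\Re$-module given by \eqref{AB} a \emph{segment} of length $n$. For $(j,k)=(1,2)$ it is $R_{n-1}(a,b,c)$, with $a,b,c$ as in \eqref{dictionary}. The formulas \eqref{AB} are symmetric in $\mu_1,\ldots,\mu_4$. Hence every segment of length $n$ is some $R_{n-1}(a',b',c')$.

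\begin{Lemma}\label{lem:factors}
If $d<p$, then each composition factor of $R_d(a,b,c)$ is isomorphic to some $R_{d'}(a',b',c')$ with $d'\le d$.
\end{Lemma}
\begin{proof}
Suppose that $R_d(a,b,c)$ is reducible. By Proposition~\ref{prop:HB}(ii),(iii), after possibly replacing $a$ by $-a-1$, we have $\varphi_i=0$ for some $1\le i\le d$. Then $\mu_1-i$ is a root of $\Phi$ different from $\mu_1$ and from $\mu_2=\mu_1-d-1$. So the images of $m_i,\ldots,m_d$ span a submodule, and both this submodule and the quotient by it are segments. The lemma follows by induction on $d$.
\end{proof}

Call $(\lambda,x,e,f)$ \emph{split} if $e=f=0$ and $\Phi$ has at least two distinct roots in $x+\F_p$.

\begin{Proposition}\label{prop:irr}
Let $W=W(\lambda,x,e,f)$ lie over $P$.
\begin{enumerate}
\item[(i)] If $(\lambda,x,e,f)$ is split, then $W$ is a direct sum of segments of length less than $p$, and $P\in\Sigma$. Every point of $\Sigma$ arises in this way.
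\item[(ii)] If $(\lambda,x,e,f)$ is not split and $Z\ne\bar s^2$ at $P$, then $W$ is irreducible.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) The indices $i$ with $u_i=w_i=0$ cut the cycle $\F_p$ into at least two arcs. Each arc spans a submodule, which is a segment. By \eqref{pi-mu} we may renumber the $\mu_j$, and we do so to make $\mu_1,\mu_2$ distinct elements of $x+\F_p$. Then $\lambda_4=\half(\mu_1-\mu_2)\in\F_p\setminus\{0\}$, and $\xi=\bar\mu_1=\bar\mu_2=\bar\lambda_1$ is a multiple root of $\Phi^\flat$. Now \eqref{XYT} gives $P=(\pi(\lambda),\bar\lambda_1^2,\bar\lambda_2^2,0)$. Conversely, if $\lambda_4\in\F_p\setminus\{0\}$, then $(\lambda,\mu_1,0,0)$ is split and gives this point.

(ii) On $W$ we have $\Theta(\hat C)=Z\ne\bar s^2=\Theta((s-\half)^2)$. So $(s-\half)^2-\hat C$ is invertible on $W$, and its inverse is a polynomial in $C$. By \eqref{H} the operator $H$ lies in the image of $\Re$. By \eqref{AB} so do $E$ and $F$. Since $H$ has distinct eigenvalues, a nonzero submodule contains some $v_i$. If $e\ne0$ or $f\ne0$, then repeated application of $E$ or $F$ produces all basis vectors. If $e=f=0$, then $\Phi$ has exactly one root in $x+\F_p$. In that case $u_iw_i\ne0$ for all but one $i$, and $E$ and $F$ together produce all basis vectors.
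\end{proof}

In particular $\Sigma\subset\Gamma$. At the point $(\pi(\lambda),\bar\lambda_1^2,\bar\lambda_2^2,0)$ of $\Sigma$ we have $Z=\bar\lambda_3^2$. So $\Sigma$ is stable under the twist \eqref{twist}.

Call $P\in\Gamma$ \emph{regular} if it can be written as $(\pi(\lambda),X,Y,T)$ with $Z\ne\bar s^2$, that is, with $Z\neq(\bar\lambda_1-\bar\lambda_2)^2$.

\begin{Lemma}\label{lem:realize}
Let $P=(\pi(\lambda),X,Y,T)\in\Gamma$ with $Z\ne\bar s^2$. Put
\begin{equation}\label{inverse}
\xi=\frac{T+\bar sX+\half\sigma_3^\flat}{\bar s^2-Z},\qquad e=X-\xi^2,\qquad f=Y-(\xi-\bar s)^2,
\end{equation}
and choose $x\in\F$ with $\bar x=\xi$. Then $ef=\Phi^\flat(\xi)$, and $W(\lambda,x,e,f)$ lies over $P$.
\end{Lemma}
\begin{proof}
The definition of $\xi$ says that $\half Q'(\xi)=T$. Since $\Psi(P)=0$ and $q_2\ne0$, equation \eqref{disc} gives $Q(\xi)=0$. Now apply \eqref{Qxi} and Lemma~\ref{lem:chi}.
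\end{proof}

\begin{Lemma}\label{lem:regular}
Let $P\in\Gamma\setminus\Sigma$ and $P\ne0$. Then one of $P$, $P^\varrho$, $P^{\varrho^2}$ is regular.
\end{Lemma}
\begin{proof}
Write $P=(\pi(\lambda),X,Y,T)$, and suppose that none of the three points is regular. The value $\pi(\lambda)$ is unchanged by sign changes of the $\lambda_i$, and by the permutations $(12)(34)$, $(13)(24)$, $(14)(23)$ of the $\lambda_i$. Since $P$ is not regular, $Z=(\bar\lambda_1\pm\bar\lambda_2)^2=(\bar\lambda_3\pm\bar\lambda_4)^2$ for all signs. Thus
\[
\bar\lambda_1\bar\lambda_2=\bar\lambda_3\bar\lambda_4=0,\qquad Z=\bar\lambda_1^2+\bar\lambda_2^2=\bar\lambda_3^2+\bar\lambda_4^2 .
\]
Apply the same reasoning to $P^\varrho$ and $P^{\varrho^2}$, using \eqref{twist}. We find that $\bar\lambda_i\bar\lambda_j=0$ for all $i\ne j$, and that $X=\bar\lambda_2^2+\bar\lambda_3^2$ and $Y=\bar\lambda_3^2+\bar\lambda_1^2$. So at most one $\bar\lambda_i$ is nonzero, and the two expressions for $Z$ force $\bar\lambda=0$. Hence $\lambda\in\F_p^4$ and $X=Y=Z=0$. Then $T=0$ by \eqref{Psi}. As $P\ne0$, some $\lambda_i$ is nonzero. After one of the above permutations, $\lambda_4\ne0$. So $P\in\Sigma$, a contradiction.
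\end{proof}

\section{The singular points of $\Gamma$}\label{s:sing}

In this section we prove part (iv) of Theorem~\ref{thm:odd}. By Theorem~\ref{thm:center} the polynomial $\Psi$ is irreducible, so the singular points of $\Gamma$ are those where $d\Psi=0$.

\begin{Theorem}\label{thm:sing}
A point of $\Gamma$ is singular if and only if it belongs to $\Sigma$.
\end{Theorem}
\begin{proof}
Let $\widetilde\Psi=\Psi(\pi(\lambda),X,Y,T)$. Suppose that $W(\lambda,x,e,f)$ lies over a point with $T=0$. Treat $x$ and $\xi=\bar x$ as constants. By \eqref{Qxi}, both $Q(\xi)$ and $Q'(\xi)$ vanish at this point. Differentiating \eqref{disc} with $z=\xi$, and using \eqref{Q}, we find that at this point
\begin{equation}\label{dPsi}
d\widetilde\Psi=q_2\Big(d\big(\Phi^\flat(\xi)\big)-f\,dX-e\,d\big(Y-(\xi-\bar s)^2\big)\Big).
\end{equation}
All functions in \eqref{disc} are symmetric polynomials in the $\mu_j$. So this computation is valid in the coordinates $(\mu,X,Y,T)$ and also in the coordinates $(\sigma_1,\ldots,\sigma_4,X,Y,T)$.

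Consider a point of $\Sigma$, with parameter $\lambda$. Take $x=\mu_1$ and $e=f=0$. Two factors of $\Phi^\flat(\xi)=\prod_j(\xi-\bar\mu_j)$ vanish, so $d\widetilde\Psi=0$ in the coordinates $(\mu,X,Y,T)$. The Jacobian of $(\tau_1,\tau_2,\tau_3,\sigma_4)$ with respect to $\mu$ is $\pm8\prod_{i<j}(\mu_i^2-\mu_j^2)$. By \eqref{pi-mu} it follows that $d\Psi=0$ whenever the $\mu_j^2$ are distinct. For fixed $\lambda_4\ne0$ this holds on a dense set of $(\lambda_1,\lambda_2,\lambda_3)\in\F^3$. The singular locus is closed, so it contains $\Sigma$.

Next consider the origin. We have $\widetilde\Psi(\lambda,0,0,0)=(\alpha\kappa-\omega)(\bar\lambda)$, whose homogeneous part of degree six in $\lambda$ is $(\alpha\kappa-\omega)(\lambda)$. The components of $\pi$ are homogeneous and algebraically independent. Hence $\partial\Psi/\partial\omega=-1$ at the origin, which is therefore smooth.

Finally suppose that $P\in\Gamma\setminus\Sigma$ is singular. Then $P\ne0$, and by Lemma~\ref{lem:regular} we may assume that $P$ is regular. Choose $\lambda,x,e,f$ as in Lemma~\ref{lem:realize}. From $\partial\Psi/\partial T=0$ we get $T=0$. Use \eqref{dPsi} in the coordinates $(\sigma_1,\ldots,\sigma_4,X,Y,T)$. Its left-hand side vanishes and $q_2\ne0$. The coefficients of $dX$ and $dY$ give $e=f=0$. By \eqref{norm}, the equation $ef=\Phi^\flat(\xi)$ and the coefficient of $d\sigma_4$ then give
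\[
\prod_{i\in\F_p}\Phi(x+i)=0,\qquad \sum_{i\in\F_p}\ \prod_{j\ne i}\Phi(x+j)=0 .
\]
So at least two of the values $\Phi(x+i)$ vanish, and $(\lambda,x,e,f)$ is split. By Proposition~\ref{prop:irr}(i) we have $P\in\Sigma$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm:odd}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Every irreducible module lies over a point $P\in\Gamma$. We list the irreducible modules over each $P$.

Let $P\in\Sigma$. By Proposition~\ref{prop:irr}(i), some circular module over $P$ is a direct sum of segments of length less than $p$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:factors}, every irreducible module over $P$ is isomorphic to some $R_d(a,b,c)$ with $d\le p-2$.

Let $P\notin\Sigma$. If $P$ is regular, Lemma~\ref{lem:realize} and Proposition~\ref{prop:irr} give an irreducible module $W(\lambda,x,e,f)$ over $P$. If $P=0$, the module
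\[
W(0,-\half,0,0)=R_{p-1}(-\half,-\half,-\half)
\]
lies over $P$. It is irreducible by Proposition~\ref{prop:HB}(ii). Indeed, the four quantities in the definition of $\mathbf P_{p-1}$ all equal $-\half$, while the excluded set is $\F_p\setminus\{-\half\}$. In both cases Proposition~\ref{prop:key} shows that there is no other irreducible module over $P$. By Lemma~\ref{lem:regular}, twisting reduces every $P\notin\Sigma$ to one of these cases. Thus over each point of $\Gamma\setminus\Sigma$ lies exactly one irreducible module up to isomorphism, and it is a twist of some $W(\lambda,x,e,f)$.

This proves (i). It also shows that sending a module to the point over which it lies is a bijection $\mathbf M_p\to\Gamma\setminus\Sigma$. By Lemmas~\ref{lem:chi} and~\ref{lem:norms}, the elements $X,Y,Z,T$ act on a circular module as the determinants of $\hat A,\hat B,\hat C,D$. The same is then true on its twists. This proves (iii).

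The map in (ii) is well defined by Proposition~\ref{prop:HB}(ii), and it is onto by what we have just shown. By Proposition~\ref{prop:HB}(i) the traces of $A,B,C$ on $R_d(a,b,c)$ are
\[
(d+1)a(a+1),\qquad (d+1)b(b+1),\qquad (d+1)c(c+1),
\]
up to additive constants that depend only on $d$. Since $d+1\ne0$ in $\F$, these traces determine $[a,b,c]$. This proves (ii). Part (iv) is Theorem~\ref{thm:sing}.
\end{proof}

The proof also tells us how to write down the module with given invariants.

\begin{Corollary}\label{cor:inverse}
Let $P\in\Gamma\setminus\Sigma$ and let $V$ be the irreducible module over $P$. If $P=0$, then $V\cong R_{p-1}(-\half,-\half,-\half)$. Otherwise there are $k\in\{0,1,2\}$ and $\lambda\in\F^4$ such that $P^{\varrho^k}=(\pi(\lambda),X,Y,T)$ with $Z\ne\bar s^2$. For any such choice $V^{\varrho^k}\cong W(\lambda,x,e,f)$, where $\xi,e,f$ are given by \eqref{inverse} and $x$ is any root of $x^p-x=\xi$.
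\end{Corollary}

\section{The proof of Theorem \ref{thm:two}}\label{s:two}

Let $p=2$. Let $S$ be the polynomial ring $\F[A,B,C,\alpha,\beta,\gamma]$. Let $\partial$ be the $\F$-linear derivation of $S$ that kills $\alpha,\beta,\gamma$ and satisfies
\[
\partial A=\alpha+A(B+C),\qquad \partial B=\beta+B(C+A),\qquad \partial C=\gamma+C(A+B).
\]
The defining relations say precisely that $\Re$ is the Ore extension $S[D;\partial]$. That is, $\Re=\bigoplus_{k\in\N}D^kS$ and $[D,h]=\partial h$ for $h\in S$. Put $\varepsilon=\alpha+\beta+\gamma$. Then $\partial\delta=\varepsilon$; in particular $\delta$ is no longer central.

\begin{Lemma}\label{lem:two}
For $h\in\{A,B,C\}$ we have
\[
\partial^2h=\delta\,\partial h+\varepsilon h,\qquad \partial^3h=\delta\,\partial^2h,\qquad \partial^4h=(\delta^2+\varepsilon)\partial^2h .
\]
Every irreducible $\Re$-module is finite-dimensional.
\end{Lemma}
\begin{proof}
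For $h=A$, apply $\partial$ repeatedly to $\partial A=\alpha+A\delta+A^2$. The other cases are symmetric. In characteristic two, $\partial^2$ and $\partial^4$ are derivations, given by the commutators with $D^2$ and $D^4$. So $D^4+(\delta^2+\varepsilon)D^2$ is central in $\Re$. The elements $A^2,B^2,C^2,\alpha,\beta,\gamma$ are central as well. Thus $\Re$ is a finitely generated module over a finitely generated central subalgebra, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The ring $S$ is also the polynomial ring in $A,B,C,\partial A,\partial B,\partial C$. So its maximal ideals $\mathfrak m$ correspond bijectively to pairs $(y_0,y_1)$, where $y_0$ and $y_1$ are the values of $(A,B,C)$ and $(\partial A,\partial B,\partial C)$ at $\mathfrak m$. The values of $\delta$ and $\varepsilon$ are $|y_0|$ and $|y_1|$. By Lemma~\ref{lem:two} the value of $(\partial^jA,\partial^jB,\partial^jC)$ is $y_j$ for $j\le3$, and it is $(|y_0|^2+|y_1|)y_2$ for $j=4$.

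By \eqref{g}, the operator $g(\partial)$ is a derivation that sends each of $A,B,C,\alpha,\beta,\gamma$ into $\mathfrak m$. Hence $[g(D),h]=g(\partial)h\in\mathfrak m$ for all $h\in S$. Consequently, in any $\Re$-module, $g(D)$ preserves the space of vectors killed by $\mathfrak m$.

Identify $\Re/\Re\mathfrak m$ with $\F[z]$ by $D^k\mapsto z^k$. The vector $g(z)-t$ is killed by $\mathfrak m$, so it generates the submodule $(g(z)-t)\F[z]$. Since $hD^k=\sum_j\binom kjD^{k-j}\partial^jh$, the quotient is $N=N(y_0,y_1,t)$ with the action \eqref{two-action}.

The same formula shows that $\mathfrak m$ acts on $N$ by strictly triangular matrices. So every nonzero submodule contains a nonzero vector $v=\sum_{k<\deg g}c_kz^k$ killed by $\mathfrak m$. Put $c_k=0$ for $k\ge\deg g$. Then \eqref{two-action} gives
\[
c_1y_1+c_2y_2+c_3(z^2y_1+zy_2+y_3)=0 .
\]
If $\deg g=2$, then $y_1\ne0$ and so $c_1=0$. If $\deg g=4$, the coefficient of $z^2$ gives $c_3=0$, and the independence of $y_1,y_2$ gives $c_1=c_2=0$. So in all cases $v$ is a multiple of the generator $1$, and $N$ is irreducible. The module $N$ determines $\mathfrak m$, as the only maximal ideal of $S$ that acts nilpotently. It then determines $g$, and $t$ is the scalar by which $g(D)$ acts. Hence the map in the theorem is one-to-one.

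Let $V$ be any irreducible module. By Lemma~\ref{lem:two} it is finite-dimensional, so some maximal ideal $\mathfrak m$ of $S$ kills a nonzero vector. Among the vectors killed by $\mathfrak m$ choose an eigenvector of $g(D)$, with eigenvalue $t$. It is the image of $1$ under a homomorphism $N(y_0,y_1,t)\to V$. Both modules are irreducible, so this is an isomorphism.
\end{proof}

We end by removing the assumption that the ground field is algebraically closed. This is a standard descent argument. It parametrizes the modules, but does not compute their endomorphism rings.

\begin{Corollary}
Let $k$ be any field, with algebraic closure $\F$ and characteristic $p$. The isomorphism classes of finite-dimensional irreducible modules of the Racah algebra $\Re_k$ over $k$ correspond bijectively to the orbits of $\operatorname{Aut}(\F/k)$, acting on coordinates, on the set
\[
\coprod_{d\in\N}\mathbf P_d/\{\pm1\}^3\quad(p=0),\qquad\quad
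\F^7\quad(p=2),\qquad\quad
(\Gamma\setminus\Sigma)\sqcup\coprod_{d=0}^{p-2}\mathbf P_d/\{\pm1\}^3\quad(p>2).
\]
\end{Corollary}
\begin{proof}
By \cite[Theorem~2.5]{HB} and Theorems~\ref{thm:odd} and~\ref{thm:two}, the displayed set parametrizes the finite-dimensional irreducible $\Re$-modules, compatibly with field automorphisms. A finite-dimensional irreducible $\Re_k$-module is determined by its annihilator $I$. The algebra $\Re_k/I$ is simple, and its center $k'$ is a finite extension of $k$. The irreducible modules of $(\Re_k/I)\otimes_k\F$ correspond to the $k$-embeddings $k'\to\F$, so they form one orbit.

Conversely, let $V$ be a finite-dimensional irreducible $\Re$-module. The matrix entries of $A,B,C,D$ lie in a finite extension of $k$, so the image of $\Re_k$ in $\operatorname{End}_\F V$ is finite-dimensional over $k$. This image spans $\operatorname{End}_\F V$ over $\F$. Hence it is prime, and therefore simple. So $V$ arises from exactly one $I$.
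\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{Bav} Bavula V.V., Generalized Weyl algebras and their representations, \textit{St. Petersburg Math. J.} \textbf{4} (1993), 71--92.

\bibitem{BK} Belov-Kanel A., Kontsevich M., The Jacobian conjecture is stably equivalent to the Dixmier conjecture, \textit{Mosc. Math. J.} \textbf{7} (2007), 209--218.

\bibitem{Bod} Boddington P., Deformations of type $D$ Kleinian singularities, arXiv:math/0612853.

\bibitem{BC} Brown K.A., Changtong K., Symplectic reflection algebras in positive characteristic, \textit{Proc. Edinb. Math. Soc.} \textbf{53} (2010), 61--81.

\bibitem{BG} Brown K.A., Goodearl K.R., Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension, \textit{J. Algebra} \textbf{198} (1997), 240--265.

\bibitem{avatars} Cramp\'e N., Frappat L., Gaboriaud J., Poulain d'Andecy L., Ragoucy E., Vinet L., The Askey--Wilson algebra and its avatars, arXiv:2009.14815.

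\bibitem{GHN} Grantcharov D., Hartwig J.T., Nguyen K., Simple weight modules of $\mathfrak{sl}_3$, arXiv:2612.00426.

\bibitem{Hod} Hodges T.J., Noncommutative deformations of type-$A$ Kleinian singularities, \textit{J. Algebra} \textbf{161} (1993), 271--290.

\bibitem{Hcenter} Huang H.-W., Center of the universal Askey--Wilson algebra at roots of unity, arXiv:1509.08719.

\bibitem{Hroots} Huang H.-W., Finite-dimensional irreducible modules of the universal Askey--Wilson algebra at roots of unity, arXiv:1906.01776.

\bibitem{HB} Huang H.-W., Bockting-Conrad S., Finite-dimensional irreducible modules of the Racah algebra at characteristic zero, \textit{SIGMA} \textbf{16} (2020), 018, 17 pages, arXiv:1910.11446.

\bibitem{Cas} Huang H.-W., Bockting-Conrad S., The Casimir elements of the Racah algebra, arXiv:1711.09574.

\bibitem{LL} L\'evy-Leblond J.-M., L\'evy-Nahas M., Symmetrical coupling of three angular momenta, \textit{J. Math. Phys.} \textbf{6} (1965), 1372--1380.

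\bibitem{Rei} Reiner I., Maximal orders, Academic Press, London, 1975.

\bibitem{RS} Rudakov A.N., Shafarevich I.R., Irreducible representations of a simple three-dimensional Lie algebra over a field of finite characteristic, \textit{Math. Notes} \textbf{2} (1967), 760--767.

\bibitem{SZ} Shu B., Zeng Y., Centers and Azumaya loci for finite $W$-algebras in positive characteristic, arXiv:1710.05514.

\bibitem{Tik} Tikaradze A., On the Azumaya locus of almost commutative algebras, arXiv:0912.0307.

\bibitem{Yu} Yu T., Explicit representations and Azumaya loci of skein algebras of small surfaces, arXiv:2312.00446.

\end{thebibliography}

\end{document}
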